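\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
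\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bW}{\bar{\mathcal{W}}}
\newcommand{\Bes}{\mathbf{B}}
\newcommand{\Tay}{\mathsf{T}}
\newcommand{\thu}{\theta_{\mathrm{u}}}
\newcommand{\thd}{\theta_{\mathrm{d}}}

\title{Renormalised Models for Singular SPDEs\\ with Rough and Correlated Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the locally renormalised models of variable coefficient singular SPDEs converge simultaneously for all coefficient fields in $C^\theta$, for every $\theta$ above an explicit threshold. The coefficients may therefore depend on the noise in an arbitrary way. The result holds in the full subcritical regime, and its only probabilistic input is the constant coefficient BPHZ theorem. For deterministic coefficients and noises with a spectral gap, we lower the threshold to essentially half the degree of divergence. Both theorems apply to parabolic systems of any order, in divergence or non-divergence form, and both thresholds are optimal for the standard equations driven by space-time white noise. This strengthens the main theorem of Broux, Singh and Steele \cite{BSS25}, which treats one deterministic coefficient field at a time and requires a large, unspecified number of derivatives.
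\end{abstract}

\tableofcontents

\section{Introduction}

The theory of regularity structures \cite{Hai14,BHZ19,BCCH21} gives a meaning to subcritical equations
\[
Lu=F(u,\nabla u,\dots)+G(u,\nabla u,\dots)\,\xi ,
\]
where $L$ is parabolic and $\xi$ is a random distribution. Probability enters at one point only: a renormalised model must converge as a mollification of $\xi$ is removed. When $L$ has constant coefficients, this is the BPHZ theorem. It was proved in \cite{CH16} under cumulant bounds and, following \cite{LOTT24}, in \cite{HS24,BH23} under a spectral gap inequality.

When $L$ has a variable coefficient field $a$, the counterterms become functions. One wants them to be \emph{local}, meaning that their value at $z$ depends only on a jet of $a$ at $z$. The algebraic framework for such counterterms is due to Bailleul and Bruned \cite{BB26}, and Singh \cite{Sin25} treated several equations individually. The general theorem was obtained by Broux, Singh and Steele \cite{BSS25}. They show that there is an order $\mathcal O$ such that, for each deterministic kernel with $\mathcal O$ derivatives, the locally renormalised models converge in $L^p(\Omega)$, and that the limit is a locally Lipschitz $L^p$-valued function of the kernel. They verify their hypotheses for scalar second order operators.

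This leaves two questions. The first is whether $a$ may depend on $\xi$. An estimate for each deterministic $a$ does not allow this. Clozeau and Singh \cite{CS26} handled the two-dimensional g-PAM and $\Phi^{K+1}_2$ equations when $a$ is a function of a smoothed version of the noise, and asked for a systematic treatment and for more general correlations. The second question is how regular $a$ has to be.

We address both. Theorem~\ref{thm:U} states that the models converge \emph{uniformly} over balls of $C^\theta$ as soon as $\theta$ exceeds an explicit number $\thu$. Thus $a$ may be any function of the noise, with no adaptedness or Malliavin differentiability. Theorem~\ref{thm:D} states that for deterministic $a$ an explicit exponent $\thd$ suffices, which is essentially half the largest degree of divergence. For second order operators and space-time white noise, the values are as follows.
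\begin{center}
\begin{tabular}{l|ccccc}
 & gKPZ & $\Phi^4_2$ & $\Phi^4_3$ & $\Phi^3_4$ & $\Phi^3_5$\\ \hline
$\thu$, non-divergence form & $3/2$ & $2$ & $5/2$ & $3$ & $7/2$\\
$\thu$, divergence form & $1$ & $1$ & $3/2$ & $2$ & $3$\\
$\thd$, either form & $1/2$ & $0$ & $1/2$ & $1$ & $3/2$
\end{tabular}
\end{center}
By Proposition~\ref{prop:sharp}, no entry can be lowered. Proposition~\ref{prop:pde} verifies our hypotheses for parabolic systems of any order, an extension anticipated in \cite{BSS25} for higher order operators.

Our method differs from that of \cite{BSS25}, and several of its ideas come from elsewhere. We work with scale dependent amplitudes, which are a discrete version of the effective force coefficients of Kupiainen and Duch \cite{Kup16,Duc25}; see also \cite{CF24,BM25}. Ferdinand, Mackowiak and Minguella \cite{FMM26} used the flow equation to pass pathwise from the Laplacian to the harmonic oscillator, and Proposition~\ref{prop:U} is in the same spirit. Uniformity over finite dimensional families of kernels goes back to Gerencs\'er and Hairer \cite{GH19}. Our variance estimate adapts the mechanism of \cite{LOTT24,HS24,BH23}, and our expectation estimate uses the telescoping argument behind the paralinearisation theorem of Bony and Meyer \cite{Bon81,Mey81}.

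This paper concerns models only. Where the deterministic theory of \cite{Hai14,BB26} applies to the kernel, it can be used realisation by realisation, but we do not develop a fixed point theory down to our thresholds. We also do not treat the endpoint exponents, and we do not claim optimality for every rule.

\subsection{Notations and Conventions}

We equip $\R^d$ with a scaling $\fs$ whose entries are positive integers; any scaling with rational ratios is a multiple of such a one. We write $|z|=\max_i|z_i|^{1/\fs_i}$, $|k|=\sum_i\fs_ik_i$, $|\fs|=\sum_i\fs_i$ and $2^m\cdot z=(2^{m\fs_i}z_i)_i$. The ball of radius $c2^{-m}$ around $x$ is $cB_m(x)$. We set $\Lambda_m=2^{-m}\cdot\Z^d$ and $\phi^m_x(z)=2^{m|\fs|}\phi(2^m\cdot(z-x))$.

The H\"older--Zygmund spaces for $\fs$ are denoted by $C^r$, and $\|f\|_{r;m}$ is the $C^r$ norm of $z\mapsto f(2^{-m}\cdot z)$. Let $\Tay^\gamma_xf$ be the Taylor polynomial of $f$ at $x$ with the terms $|k|<\gamma$. For non-integer $r>0$ and $\gamma\le r$, and for $j\ge m$, Taylor's theorem gives
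\begin{equation}\label{eq:taylor}
\|f-\Tay_x^\gamma f\|_{r;j}\lesssim2^{-(j-m)\gamma'}\|f\|_{r;m}\quad\text{on }cB_j(x),\qquad\gamma'=r\wedge(\lceil\gamma\rceil\vee0).
\end{equation}
For a function $K(z,\bar z)$ supported in $\{|z-\bar z|\le2^{1-n}\}$ we use the projective norm
\[
\|K\|_{r,\bar r;n}=2^{-n|\fs|}\sup_x\inf\Big\{\sum_i\|\phi_i\|_{r;n}\|\psi_i\|_{\bar r;n}\;:\;K=\sum_i\phi_i\otimes\psi_i\text{ on }B_n(x)\times\R^d\Big\}.
\]
By Fourier expansion, it is controlled by finitely many rescaled derivatives of $K$.

Smooth means having bounded derivatives of all orders, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, where $2\le p<\infty$. Unless stated otherwise, implicit constants do not depend on the mollification parameter, on scales, or on base points.

\section{Setting and Main Results}\label{sec:setting}

We use the reduced regularity structure of \cite{BHZ19} for a complete subcritical rule. As in \cite{BSS25}, we fix a finite \emph{historic} set of trees $\cB$. This means that $\cB$ spans a sector, and is stable under taking factors, removing trunks, and taking either tensor factor in the map $\Delta_r^-$ recalled below.

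An edge $e$ joins $e_-$ to $e_+$, with $e_-$ closer to the root $\rho$. It has a type $\ft(e)$, a decoration $\fe(e)$, and degree $|e|=|\ft(e)|-|\fe(e)|$. Upper endpoints of noise edges do not count as nodes. For a kernel edge $e$ of $\tau$, we write $\tau^e$ for the decorated tree above $e$, and $\tau_e$ for the planted tree formed by $e$ and $\tau^e$. A \emph{subtree} $S$ is a connected subgraph of a tree of $\cB$ containing at least one node, with the node decorations erased. Its degree is $|S|=\sum_{e\in S}|e|$, its set of kernel edges is $E_+(S)$, and $(S,n)$ is $S$ with the node decoration $n$.

\begin{assumption}\label{ass:deg}
In the trees of $\cB$, kernel edges have $|e|>0$ and noise edges have $|e|<0$. Subtrees with at least one edge have non-integer degree.
\end{assumption}

The sign conditions are those used in \cite{BSS25}, and the last condition is generic. Since $\cB$ is historic, contracting $S$ shows that
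\begin{equation}\label{eq:reg}
|k|<|e|\quad\text{if $e\notin S$ is a kernel edge, $e_-\in S$ and $|S|+|k|<0$.}
\end{equation}
As usual, we allow an arbitrarily small loss in the degrees. The model seminorms $\|Z\|_\fK$ and $\|Z;\bar Z\|_\fK$ on $\langle\cB\rangle$ over a compact set $\fK$ are taken with respect to $|\tau|_\kappa=|\tau|-\kappa\,\#\{\text{edges of }\tau\}$, for a fixed small $\kappa>0$.

Let $\xi$ be a centred stationary noise with moments of all orders. Let $\xi^\eps=\varrho^\eps*\xi$ for a compactly supported mollifier $\varrho$ and $\eps\in(0,1]$. Given kernels $K_\ft$, we write $K_e=\partial_z^{\fe(e)}K_{\ft(e)}$, and similarly $\xi^\eps_e$. A \emph{counterterm} is a continuous family $\ell_y$ of linear forms on trees with $\ell_y(\mathbf 1)=1$. It must vanish on all other trees of non-negative degree, on planted trees, and on trees with a non-zero decoration at the root. Following \cite{Bru18,BB26}, set
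\[
\Delta_r^-(\tau,\fn,\fe)=\sum_{S\ni\rho}\sum_{n,k}\frac1{k!}\binom{\fn}{n}(S,n+\pi k,\fe)\otimes(\tau/S,\fn-n,\fe+k).
\]
Here $k$ lives on the edges leaving $S$, $\pi k(v)=\sum_{e_-=v}k_e$, and only left factors equal to $\mathbf 1$ or of negative degree are kept. The renormalised model is defined by
\begin{equation}\label{eq:model}
\Pi_x\tau(y)=(\ell_y\otimes\Pi^\times_x)\Delta_r^-\tau\,(y),\qquad\Pi^\times_x\tau_e=(1-\Tay_x^{|\tau_e|})K_e\Pi_x\tau^e ,
\end{equation}
where $\Pi_x^\times$ is multiplicative, sends $X^k$ to $(\cdot-x)^k$, and sends a noise edge $e$ to $\xi_e^\eps$.

Suppose that $K_e=\sum_nK_{e,n}$ with $\|K_{e,n}\|_{r,\bar r;n}\lesssim2^{-n|e|}$, for some $r>|\tau_e|\vee0$ and $\bar r>0$. Then, for fixed $\eps$, \eqref{eq:model} defines a model which depends continuously on the kernels and on $\ell$; compare \cite[Section~7.1]{BSS25}. Indeed, the bound $|\Pi_x\tau(y)|\lesssim_\eps|y-x|^{|\tau|\vee0}$ passes through products and through $\Delta_r^-$. It passes to planted trees by splitting the sum over $n$ at $2^{-n}\sim|y-x|$.

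\paragraph{The constant coefficient input.}
Let $\cK^\beta_\fo$ be the space of sequences $H=(H_n)_{n\ge0}$, with $H_n$ supported in $B_n(0)$, such that
\[
\|H\|_{\beta,\fo}=\sup_n\max_{|k|\le\fo}2^{-n(|\fs|-\beta+|k|)}\|\partial^kH_n\|_\infty<\infty .
\]
Take a subtree $S$ and $w\in\N^{E_+(S)}$, and put $|w|=\sum_ew_e$. Give each kernel edge $e$ the degree $|e|+w_e$ and its own translation invariant kernel $H_e$ in place of $K_e$. We write $\hat\ell^\eps_w(\,\cdot\,;H)$ for the BPHZ counterterm \cite{BHZ19,Bru18}, which makes the expectation at the origin of every non-recentred tree of negative degree vanish. We write $\hat\Pi^{\eps,H}$ for the resulting model. Both are multilinear in $(H_e)_e$.

\begin{assumption}\label{ass:cc}
For every $S$, $w$ and $n$ there is $\fo_0$ such that, for all $\phi\in C_c^\infty$ and all $p$,
\[
\big\|\hat\Pi^{\eps,H}_0(S,n)(\phi_0^m)\big\|_p\lesssim2^{-m(|S|+|w|+|n|)}\prod_e\|H_e\|_{|e|+w_e,\fo_0}.
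\]
These random variables converge in $L^p$ as $\eps\to0$, to limits independent of $\varrho$. Here $H_{e,n}$ may be supported in $2B_n(0)$.
\end{assumption}

This is the conclusion of any one of \cite{CH16,HS24,BH23}, whose power counting hypotheses are preserved when kernel types are duplicated and their degrees raised. It is the input used in \cite[Section~8]{BSS25}, where the dependence on the kernel norms is discussed. For smooth kernels that dependence also follows from the Banach--Steinhaus theorem, with $\fo_0$ depending on $p$, and this is enough for differential operators.

\paragraph{Kernels depending on a coefficient field.}
Let $U$ be an open subset of a complex Banach space $\mathsf E$. We set
\[
\cU^\theta_m(M)=\{a:\R^d\to U\;:\;\|a\|_{\theta;m}\le M,\ \operatorname{dist}(a(z),U^c)\ge1/M\text{ for all }z\}.
\]
An estimate ``on $\cU_m^\theta$'' is uniform on $\cU^\theta_m(M)$ for each $M$. A fixed neighbourhood of $\cU^\theta_m(M)$ lies in $\cU^\theta_m(2M)$. Hence a bound for a holomorphic map on $\cU^\theta_m$ implies the same bound for each of its derivatives; we call this \emph{Cauchy's estimate}. The \emph{weight} of a multilinear expression in $\partial^{k_1}a,\dots,\partial^{k_u}a$ is $\sum_i|k_i|$.

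\begin{definition}\label{def:kernel}
Let $q,\bar q,J,\fo\in\N$. A $\beta$-regularising \emph{kernel map} of type $(q,\bar q)$ and order $(J,\fo)$ is a sequence of maps $a\mapsto K_n(a)$ commuting with translations, with $K_n(a)$ supported in $\{|z-\bar z|\le2^{-n}\}$, which has the following properties.
\begin{enumerate}
\item[(K1)] For $0<\eta<\theta\le J$, the map $K_n$ is holomorphic on $\cU^\theta_n$ for the norm $\|\cdot\|_{q+\eta,\bar q+\eta;n}$, and is $O(2^{-n\beta})$ in this norm.
\item[(K2)] There are \emph{symbols} $A_w(a;z)\in\cK_\fo^{\beta+w}$ for $0\le w<J$. Each is a polynomial of weight at most $w$ in the derivatives of $a$ at $z$. Its coefficients are holomorphic in $a(z)$, and bounded on bounded sets at positive distance from $U^c$. Set
\[
\bar K_n(a)(z,\bar z)=\sum_wA_{w,n}(a;z)(z-\bar z).
\]
There is $N$ such that $\|K_n(a)-\bar K_n(a)\|_{q+J,\bar q+J;n}\lesssim\lambda^J2^{-n\beta}$ whenever $2^{-n}\le\lambda\le1$, $a\in\cU^N_n(M)$, and $\|\partial^ka\|_\infty\le M2^{n|k|}\lambda^{|k|\wedge J}$ for $|k|\le N$.
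\end{enumerate}
\end{definition}

\begin{example}\label{ex:bss}
Take $U=\mathsf E=\cK^\beta_\fo$ and $K_n(a)(z,\bar z)=a(z)_n(z-\bar z)$. These are the kernels of \cite{BSS25}. Fourier expansion in $z-\bar z$ gives (K1) with $q=0$ and any $\bar q$, provided that $\fo$ is large. Condition (K2) holds with $A_0=a$ and $\bar K=K$.
\end{example}

For each kernel type $\ft$ we fix a kernel map of type $(q_\ft,\bar q_\ft)$ which is $\beta_\ft$-regularising, where $\beta_\ft>|\ft|$. Put $q_e=q_{\ft(e)}-|\fe(e)|$ and $\bar q_e=\bar q_{\ft(e)}$. By the Leibniz rule, $\bar K_e(a)(z,\bar z)=\sum_wA_{e,w}(a;z)(z-\bar z)$ with
\[
A_{e,w}=\sum_{w'+|l|=w}\binom{\fe(e)}{l}D^{\fe(e)-l}\partial_z^lA_{w'} ,
\]
where $D$ acts on the variable $z-\bar z$. This symbol has weight at most $w$, and is more than $(|e|+w)$-regularising. We define
\begin{equation}\label{eq:ell}
\ell^\eps_y(S,n)=\sum_{w}\sum_{k:E_+(S)\to\N^d}\frac1{k!}\,\hat\ell_w^\eps\Big(S,n+\pi k\,;\,\big(\partial_y^{k_e}A_{e,w_e}(a;y)\big)_{e}\Big).
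\end{equation}
Only terms with $|S|+|n|+|w|+|k|<0$ contribute. Thus \emph{$\ell_y^\eps(\sigma)$ is a polynomial of weight less than $-|\sigma|$ in the derivatives of $a$ at $y$, with coefficients depending on $a(y)$.} In Example~\ref{ex:bss} this is the counterterm of \cite{BSS25}. We write $Z^\eps(a)$ for the model \eqref{eq:model} built from $K(a)$ and \eqref{eq:ell}.

\subsection{Statement of Main Results}

\begin{definition}\label{def:thresholds}
Let $\tau$ range over $\cB$, $e$ over its kernel edges, $f$ over its noise edges, and $S$ over its subtrees. The exponent $\thu$ is the maximum of $0$, of the numbers $|\tau_e|-q_e$, and of
\[
-|S|\ \text{ if }E_+(S)\ne\emptyset,\qquad-|S|-\bar q_e\ \text{ if }e_+\in S\not\ni e,\qquad-|S|-q_e\ \text{ if }e_-\in S\not\ni e .
\]
The exponent $\thd$ is the maximum of $0$, of the numbers $|\tau_e|-q_e$, and of
\begin{equation}\label{eq:thd}
-|S|/2\ \text{ if }E_+(S)\neq\emptyset,\qquad\qquad-|f|-|\fs|/2 .
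\end{equation}
If $\xi$ and $-\xi$ have the same law, subtrees with an odd number of noises are omitted from \eqref{eq:thd}.
\end{definition}

The condition $\theta>|\tau_e|-q_e$ makes the Taylor polynomials in \eqref{eq:model} meaningful. The second term in \eqref{eq:thd} matters only for noises rougher than white noise.

From now on $J>\thu\vee\thd$, and $\fo$ is large enough in terms of $\cB$, $J$, the types and Assumption~\ref{ass:cc}. These are conditions on the kernel map and not on $a$. For differential operators they hold automatically.

\begin{theorem}\label{thm:U}
Suppose that Assumptions~\ref{ass:deg} and~\ref{ass:cc} hold, and let $\theta>\thu$. There is a random map $a\mapsto Z^0(a)$, independent of $\varrho$, such that for all $M$, $p$ and $\fK$,
\begin{gather}
\lim_{\eps\to0}\Big\|\sup_{a\in\cU_0^\theta(M)}\|Z^\eps(a);Z^0(a)\|_\fK\Big\|_p=0,\label{eq:Uconv}\\
\sup_{\eps\in[0,1]}\Big\|\sup_{a\ne\bar a\in\cU_0^\theta(M)}\Big(\|Z^\eps(a)\|_\fK+\frac{\|Z^\eps(a);Z^\eps(\bar a)\|_\fK}{\|a-\bar a\|_{C^\theta}}\Big)\Big\|_p<\infty .\label{eq:Ulip}
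\end{gather}
\end{theorem}

By Example~\ref{ex:bss}, this contains the main theorem of \cite{BSS25}, up to the usual small adjustment of degrees. Since the suprema are inside the expectation, we also obtain the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:U}, let $a$ be any random coefficient field, on the same probability space as $\xi$, which lies almost surely in $\bigcup_M\cU^\theta_0(M)$. If $a^\eps\to a$ in probability in $C^\theta$, then $Z^\eps(a^\eps)\to Z^0(a)$ in probability.
\end{corollary}

For deterministic coefficients we use a spectral gap hypothesis of the kind made in \cite{HS24,BH23}.

\begin{assumption}\label{ass:sg}
Let $\mathcal H=\prod_\ft H^{s_\ft}$, where $\ft$ runs over the noise types and $s_\ft>|\ft|+|\fs|/2$. We assume that $\operatorname{Var}F(\xi)\lesssim\E\|dF(\xi)\|_{\mathcal H^*}^2$ for cylindrical $F$. We also assume that every subtree with at least two edges has degree greater than $-|\fs|/2$.
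\end{assumption}

\begin{theorem}\label{thm:D}
Suppose that Assumptions~\ref{ass:deg}, \ref{ass:cc} and~\ref{ass:sg} hold, that $q_e\ge0$ for every kernel edge in $\cB$, and let $\theta>\thd$. Then, for all $p$ and $\fK$,
\begin{equation}\label{eq:D}
\big\|\,\|Z^\eps(a)\|_\fK\big\|_p\lesssim1,\qquad\big\|\,\|Z^\eps(a);Z^\eps(\bar a)\|_\fK\big\|_p\lesssim\|a-\bar a\|_{C^\theta},
\end{equation}
uniformly over $\eps\in[0,1]$ and smooth $a,\bar a\in\cU^\theta_0$. The maps $Z^\eps$ extend by smooth approximation to all $a\in\cU_0^\theta$, with the same bounds, and $Z^\eps(a)\to Z^0(a)$ in $L^p$. If \eqref{eq:ell} involves only derivatives of $a$ of order less than $\theta$, then for $\eps>0$ the extension is still given by \eqref{eq:model}.
\end{theorem}

We turn to differential operators. Let $z=(t,x)$, let $\beta=q+\bar q$ be even, and let $\fs=(\beta,1,\dots,1)$. Consider
\begin{equation}\label{eq:L}
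Lu=\partial_tu+\sum_{|k|\le\bar q,\ |l|\le q}\partial_x^k\big(a_{kl}(z)\,\partial_x^lu\big),
\end{equation}
where the $a_{kl}$ are square matrices. Let $U$ be the set of $(a_{kl})$ such that, for all real $\zeta\ne0$, the eigenvalues of $\sum_{|k|+|l|=\beta}a_{kl}(i\zeta)^{k+l}$ have positive real part. Let $\cG_a$ be the forward fundamental solution. Fix a smooth $\chi$ with $\mathbf 1_{B_1(0)}\le\chi\le\mathbf 1_{B_0(0)}$, and put $\chi_n(z)=\chi(2^n\cdot z)-\chi(2^{n+1}\cdot z)$.

\begin{prop}\label{prop:pde}
The entries of $K_n(a)(z,\bar z)=\chi_n(z-\bar z)\,\cG_a(z,\bar z)$ are $\beta$-regularising kernel maps of type $(q,\bar q)$ and of every order.
\end{prop}

Second order operators have type $(2,0)$ in non-divergence form and $(1,1)$ in divergence form. The table in the introduction is Definition~\ref{def:thresholds} for the smallest historic set containing the trees of negative degree, in the limit $|\ft|\uparrow2$, $|\Xi|\uparrow-|\fs|/2$. Each positive entry is one of the exponents in the next result.

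\begin{prop}\label{prop:sharp}
Let $\xi$ be white noise on $\R^{1+D}$. Let $L=\partial_t-a\Delta$ (so $\bar q=0$) or $L=\partial_t-\nabla\cdot a\nabla$ (so $\bar q=1$), with $a$ real and scalar. In the first two items, $\tau=(\cI_k\Xi)^2$ with $|k|\le1$ and $\delta:=D-2+2|k|>0$.
\begin{enumerate}
\item If $\theta<\delta/2$, then \eqref{eq:D} fails on $\tau$ for every deterministic counterterm $\ell^\eps_z(\tau)$ which is a function of the germ of $a(z+\cdot)$ at the origin.
\item If $\theta<\delta$, then \eqref{eq:Ulip} fails on $\tau$ for every counterterm which is a deterministic function of $a$, local or not.
\item If $\theta<|\fs|/2-\bar q$, then \eqref{eq:Ulip} fails on $\cI\Xi$.
\end{enumerate}
\end{prop}

\subsection{Strategy of Proof}

To a subtree $T$ and a scale $2^{-m}$ we attach an amplitude $\cW_m(T)$. It is the renormalised tree built from the parts of the kernels below that scale, viewed as a distribution with one variable per node. The model bounds amount to saying that $\cW_m(T)$ has size $2^{-m|T|}$.

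If $a$ is smooth at scale $2^{-m}$, the amplitude is essentially a series of constant coefficient amplitudes multiplied by smooth functions. The random factors in this series do not depend on $a$, so the bound is uniform in $a$.

For rough $a$ we add one dyadic block of frequencies at a time. The block at frequency $2^j$ changes the amplitude by $2^{-j(|T|+\theta)}$, which is summable if $\theta>-|T|$. For deterministic $a$, the fluctuations are controlled by the spectral gap, and only the expectation sees the divergence. By translation invariance, a high frequency block can contribute to the expectation at low frequency only by resonating with a second high frequency. This gains another factor $2^{-j\theta}$, and halves the threshold.

\subsection{Article Structure}

Section~\ref{sec:amp} relates amplitudes to models. Theorems~\ref{thm:U} and~\ref{thm:D} are proved in Sections~\ref{sec:U} and~\ref{sec:D}. Section~\ref{sec:green} treats Green's kernels, and Section~\ref{sec:sharp} contains the counterexamples. In the proofs of the theorems we may lower $\theta$, so we assume that $\theta<J$ and $\theta\notin\N$.

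\section{Amplitudes and Models}\label{sec:amp}

We fix a tree of $\cB$ and consider its subtrees. We are given a counterterm $\ell$ and kernels $K_e=\sum_nK_{e,n}$ with
\begin{equation}\label{eq:kbound}
\|K_{e,n}\|_{r_e^-,r_e^+;n}\lesssim2^{-n|e|}
\end{equation}
for positive non-integer exponents $r_e^\pm$. Everything in this section remains valid if the degrees of the kernel edges are raised by integers.

Fix one more non-integer exponent $r_*$. For a node $v$ of $S$, let $r_v(S)$ be the minimum of $r_*$ and of those $r_e^\pm$ for which $e\notin S$ and $e_\pm=v$. Then $r_v(S')\le r_v(S)$ if $S'\subset S$. We work in two settings.
\begin{enumerate}
\item[(U)] Here $r_e^-=q_e+\eta$ and $r_e^+=\bar q_e+\eta$ with $\thu<\eta<J$, and $r_*$ is large. By Definition~\ref{def:thresholds},
\begin{equation}\label{eq:rS}
r_v(S)+|S|>0\quad\text{for all $S$ and all $v\in S$.}
\end{equation}
The data may depend on a parameter $a$ ranging over a set $\cU$.
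\item[(D)] All exponents equal one number $r>0$, and the data come from one smooth field $a$. Thus \eqref{eq:kbound} also holds with the exponents of (U), with constants that we use only qualitatively.
\end{enumerate}

\subsection{Amplitudes and Their Flow}

Let $h$ be a function of one variable $z_v$ for each node of $S$, compactly supported in the root variable. Set
\[
\cW_\infty(S)(h)=\sum_{S'}\sum_n\frac1{n!}\int\ell_y(S',n)\,\partial^n\Big[h\prod_{f\in S\setminus S'}\xi_f^\eps(z_{f_-})\Big](y,\dots,y)\,dy ,
\]
where $S'$ ranges over the trees obtained from $S$ by deleting noise edges. With $K_e^{\ge m}=\sum_{n\ge m}K_{e,n}$, we define
\begin{equation}\label{eq:W}
\cW_m(T)=\sum_{C\subset E_+(T)}\ \prod_{e\in C}K_e^{\ge m}(z_{e_-},z_{e_+})\bigotimes_{S\in T\setminus C}\cW_\infty(S).
\end{equation}
Here $S$ runs over the connected components left after removing the edges of $C$. The distribution $\cW_m(T)$ is supported within $O(2^{-m})$ of the diagonal, so we may insert cut-offs in test functions freely.

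Let us check that the sums over scales in \eqref{eq:W} converge for fixed $\eps$. No factor $\cW_\infty(S)$ differentiates its root variable. Hence derivatives fall only on the first variable of $K_{e,n}$, and their order satisfies $|k|<|e|\wedge r_e^-$ in setting (U), by \eqref{eq:reg} and \eqref{eq:rS}. Since $\int|\partial_z^kK_{e,n}|\,d\bar z\lesssim2^{-n(|e|-|k|)}$, we obtain for some $c>0$
\begin{equation}\label{eq:apriori}
|\cW_m(T)(h)-\cW_\infty(T)(h)|\le C_\eps2^{-cm}\max_{n_\rho=0,\ |n_v|<r_v(T)}\|\partial^nh\|_\infty .
\end{equation}
The exponents are those of (U), and the supremum norm is taken near the diagonal. The constant $C_\eps$ is polynomial in the kernel norms, in $\sup|\ell|$, and in finitely many derivatives of $\xi^\eps$ near the support of $h$.

Writing $K^{\ge j}_e=K_{e,j}+K_e^{\ge j+1}$ in \eqref{eq:W} gives the flow equation
\begin{equation}\label{eq:flow}
\Phi_j(T):=\cW_j(T)-\cW_{j+1}(T)=\sum_{\emptyset\ne C\subset E_+(T)}\ \prod_{e\in C}K_{e,j}\bigotimes_{S\in T\setminus C}\cW_{j+1}(S).
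\end{equation}

Call $h=\bigotimes_vh_v$ \emph{normalised at $(m,x)$} if the $h_v$ are smooth, $\|h_v\|_{r_v(S);m}\le1$, and $h_\rho$ is supported in $B_m(x)$. For a random distribution $\cV$ in the variables of $S$, we write $\cV=O_m(c)$ if, for every $p$ and uniformly in $x$,
\[
\text{(U)}\quad\Big\|\sup_{a\in\cU}\sup_h|\cV(h)|\Big\|_p\lesssim c\,2^{-m|\fs|},\qquad\qquad\text{(D)}\quad\sup_h\|\cV(h)\|_p\lesssim c\,2^{-m|\fs|},
\]
where $h$ is normalised at $(m,x)$. The suprema in (U) are lower semicontinuous in $\xi^\eps$, and hence measurable.

We use two simple facts. First, by mollification and Fatou's lemma, such a bound extends to any absolutely convergent sum of products on which $\cV$ is defined. Second, a partition of unity shows that $O_j(c)$ implies $O_m(c)$ for $j\ge m$. For this implication the factors $h_v$ need only be bounded in the norms at scale $j$.

\begin{lemma}\label{lem:flow}
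Let $C\subset E_+(T)$, and let $\|R_e\|_{r_e^-,r_e^+;j}\le c_e$ for $e\in C$. For each component $S$ of $T\setminus C$, let $\cV(S)=O_j(c_S)$ be supported within $O(2^{-j})$ of the diagonal. Then
\[
\prod_{e\in C}R_e\bigotimes_S\cV(S)=O_j\Big(\prod_ec_e\prod_Sc_S\Big).
\]
\end{lemma}

\begin{proof}
Test against a normalised $h$ and expand each $R_e$ as a sum of products. Each term factorises over the components. By the definition of $r_v(S)$, each $\cV(S)$ is tested against a multiple of a normalised function. The kernels contribute $2^{j|\fs|\#C}\prod c_e$, and the $\#C+1$ components contribute $2^{-j|\fs|(\#C+1)}\prod c_S$. We conclude by H\"older's inequality.
\end{proof}

\subsection{From Amplitudes to Models and Back}

\begin{lemma}\label{lem:compare}
Let $\sigma=(T,\fn)$ be a subtree with any node decoration. Suppose that, for each $e\in E_+(T)$, \eqref{eq:kbound} holds with $r_e^-$ replaced by a non-integer $\tilde r_e\ge r_e^-$ such that $\tilde r_e>|\sigma_e|$. Suppose also that $\cW_m(S)=O_m(2^{-m|S|})$ for all $m$ and all proper subtrees $S$ of $T$. Then
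\[
\Big\|\Pi_x\sigma(\phi_x^m)-\cW_m(T)\big(\phi^m_x(z_\rho)(z-x)^\fn\big)\Big\|_p\lesssim2^{-m|\sigma|},
\]
uniformly over $\phi$ bounded in $C^{r_\rho(T)}$ and supported in a fixed ball. If moreover $\cW_m(T)=O_m(2^{-m|T|})$, then $\|\Pi_x\sigma(\phi_x^m)\|_p\lesssim2^{-m|\sigma|}$. In setting (U), the suprema over $a$ and $\phi$ may be taken inside the norm.
\end{lemma}

\begin{proof}
The second claim follows from the first. We prove both by induction on the number of edges. Fix $x$ and $m$. For a kernel edge $e$, put $\gamma=|\sigma_e|$ and $u_n=K_{e,n}\Pi_x\sigma^e$. Then
\begin{equation}\label{eq:g}
\Pi_x\sigma_e=K_e^{\ge m}\Pi_x\sigma^e+g_e,\qquad g_e=\sum_{n<m}(1-\Tay_x^\gamma)u_n-\sum_{n\ge m}\Tay^\gamma_xu_n .
\end{equation}
We claim that
\begin{equation}\label{eq:expand}
\Pi_x\sigma(\phi)=\sum_S\cW_m(S)\Big(\phi(z_\rho)\prod_{v\in S}(z_v-x)^{\fn(v)}\prod_{e\in\partial S}g_e(z_{e_-})\Big).
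\end{equation}
Here $S$ runs over the subtrees of $T$ which contain the root and all noise edges at their nodes, and $\partial S$ is the set of kernel edges of $T$ leaving $S$. Indeed, with $\cW_\infty$ and $\Pi_x\sigma_e$ in place of $\cW_m$ and $g_e$, this is \eqref{eq:model} combined with the Leibniz rule. Substituting \eqref{eq:g}, and repeating the procedure for each $\Pi_x\sigma^e$, produces \eqref{eq:W}.

By induction, $\Pi_x\sigma^e$ has size $2^{-n|\sigma^e|}$ against $C^{r_e^+}$ test functions at scale $2^{-n}$. So on $cB_n(x)$ the function $u_n$ has size $2^{-n\gamma}$ in the norm $\|\cdot\|_{\tilde r_e;n}$. In setting (U), this means that the supremum over $a$ of the norm has that size in $L^p$. In setting (D), it means that $u_n=\sum_iX_i\phi_i$, with deterministic $\phi_i$ of norm at most one and $\sum_i\|X_i\|_p\lesssim2^{-n\gamma}$.

We use \eqref{eq:taylor}, in which $\gamma'>\gamma$. On $cB_m(x)$ and in the norm $\|\cdot\|_{\tilde r_e;m}$, the size of $g_e$ is then at most
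\[
\sum_{n<m}2^{-n\gamma}2^{-(m-n)\gamma'}+\sum_{n\ge m}\sum_{|k|<\gamma}2^{-n\gamma}2^{(n-m)|k|}\lesssim2^{-m\gamma}.
\]
By H\"older's inequality, each term with $S\ne T$ in \eqref{eq:expand}, applied to $\phi_x^m$, has size $2^{-m|\sigma|}$. The term $S=T$ is the one subtracted in the statement.
\end{proof}

The next lemma plays the role of Kolmogorov's criterion. It does not use the kernels, which matters in setting (D).

\begin{lemma}\label{lem:kolm}
Given $\fK$, there are a compact set $\fK'$, a constant $C$, and a finite set $\mathcal F$ of test functions of any prescribed finite regularity, with the following property. For models $Z,\bar Z$ of the form \eqref{eq:model}, let
\[
X=\max_{\tau\in\cB,\ \phi\in\mathcal F}\ \sup_m\ \max_{x\in\Lambda_m\cap\fK'}2^{m|\tau|_\kappa}|\Pi_x\tau(\phi_x^m)| ,
\]
and define $\bar X$ and $X'$ in the same way from $\bar\Pi$ and $\Pi-\bar\Pi$. Then
\[
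\|Z\|_\fK\lesssim(1+X)^C,\qquad\|Z;\bar Z\|_\fK\lesssim(1+X+\bar X)^CX' .
\]
\end{lemma}

\begin{proof}
First let $x,y\in\Lambda_m$ be at distance $O(2^{-m})$. We show by induction on $\tau$ that the coefficient of $\sigma$ in $\Gamma_{xy}\tau$ is $O\big((1+X)^C2^{-m(|\tau|_\kappa-|\sigma|_\kappa)}\big)$. This is clear for noises and polynomials, and is stable under products. For a planted tree, $P=\Gamma_{xy}\cI_k\tau-\cI_k\Gamma_{xy}\tau$ is a polynomial, and
\[
\Pi_xP=\Pi_y\cI_k\tau-\Pi_x\cI_k\Gamma_{xy}\tau .
\]
Testing at scale $2^{-m}$ against functions dual to the monomials bounds the coefficients of $P$. Only finitely many test functions occur, since $2^m\cdot(y-x)$ takes finitely many values.

For general $x$, choose $x_j\in\Lambda_j$ closest to $x$. Since $Z$ is a model, $\Gamma_{x_mx}=\prod_{j\ge m}\Gamma_{x_jx_{j+1}}$. Each factor is the identity plus a strictly triangular matrix, so the expanded product contains only terms of bounded length, and the resulting geometric series converge. Writing $\Gamma_{xy}=\Gamma_{xx_m}\Gamma_{x_my_m}\Gamma_{y_my}$ with $2^{-m}\sim|x-y|$ gives the bound on $\Gamma$.

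Finally, \cite[Propositions~3.31 and~3.32]{Hai14} bound $\Pi$ in terms of $\Gamma$ and of the values $\Pi_x\tau(\varphi^m_x)$ with $x\in\Lambda_m$, where $\varphi$ is a wavelet scaling function. Every step is multilinear, so the bound on differences follows in the same way.
\end{proof}

\section{Proof of Theorem~\ref{thm:U} -- Uniform Convergence of Models}\label{sec:U}

In this section we work in setting (U), with $\thu<\eta<\theta$.

\subsection{Constant and Slowly Varying Coefficients}

Let $\cW^H_m$ denote the amplitudes for translation invariant kernels $H_e$, of degrees $|e|+w_e$, with the counterterm $\hat\ell_w^\eps$.

\begin{lemma}\label{lem:cc}
If $\fo_0$ is large enough, then $\cW_m^H(T)=O_m\big(2^{-m(|T|+|w|)}\prod_e\|H_e\|_{|e|+w_e,\fo_0}\big)$.
\end{lemma}

\begin{proof}
Normalise the kernels, put $\alpha=|T|+|w|$, and argue by induction on the number of edges. We drop $T$ and $H$ from the notation. By \eqref{eq:flow} and Lemma~\ref{lem:flow}, $\Phi_j=O_j(2^{-j\alpha})$. By Lemma~\ref{lem:compare}, Assumption~\ref{ass:cc} and stationarity,
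\begin{equation}\label{eq:poly}
\big\|\cW_j\big(\phi_y^j(z_\rho)(z-y)^n\big)\big\|_p\lesssim2^{-j(\alpha+|n|)}
\end{equation}
for each fixed $\phi\in C_c^\infty$ and each $n$ with $|n_v|<r_*$.

Let $h$ be normalised at $(m,x)$, and let $r=\min_vr_v(T)$. By \eqref{eq:rS}, $r+\alpha>0$. Let $(\varphi_{j,y})_{y\in\Lambda_j}$ be a smooth partition of unity obtained by rescaling and translating one function. Set
\[
P_y=\bigotimes_v\Tay_y^rh_v,\qquad h^j=\sum_{y\in\Lambda_j}\varphi_{j,y}(z_\rho)P_y .
\]
Only $O(2^{(j-m)|\fs|})$ points $y$ contribute. The derivatives of $h-h^j$ in the non-root variables are bounded near the diagonal, and those of order less than $r$ tend to zero on it. Since $\cW_\infty$ involves only the latter, \eqref{eq:apriori} gives $\cW_j(h-h^j)\to0$. Therefore
\begin{equation}\label{eq:tele}
\cW_m(h)=\cW_m(h^m)+\sum_{j\ge m}\Big(\Phi_j(h-h^j)+\cW_{j+1}(h^{j+1}-h^j)\Big).
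\end{equation}
By \eqref{eq:taylor}, after insertion of cut-offs, $\varphi_{j,y}(h-P_y)$ is $O(2^{-(j-m)r})$ times a finite sum of functions normalised at scale $j$. Next,
\[
h^{j+1}-h^j=\sum_{y,y'}\varphi_{j,y}\varphi_{j+1,y'}(P_{y'}-P_y),
\]
and the coefficient of $(z-y')^n$ in $P_{y'}-P_y$ is $O(2^{j|n|}2^{-(j-m)r})$. The products $\varphi_{j,y}\varphi_{j+1,y'}$ are rescalings of finitely many functions, so \eqref{eq:poly} applies.

Thus the $j$th term in \eqref{eq:tele} is bounded by a random variable which does not depend on $h$, and whose $L^p$ norm is $O(2^{-m|\fs|}2^{-j\alpha}2^{-(j-m)r})$. The same holds for $\cW_m(h^m)$ with $j=m$. Summing over $j$ completes the proof.
\end{proof}

Let $\cW_m(T;a)$ and $\bW_m(T;a)$ be the amplitudes for the kernels $K(a)$ and $\bar K(a)$, both with the counterterm \eqref{eq:ell}. Let $\Phi_j$ and $\bar\Phi_j$ be their increments.

\begin{lemma}\label{lem:slow}
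If $N$ is large enough, then $\bW_m(T;a)=O_m(2^{-m|T|})$ with $\cU=\cU_m^N$.
\end{lemma}

\begin{proof}
Let $\beta'>\beta$ and $H\in\cK^{\beta'}_{\fo'}$. Expand each $H_n$ in a Fourier series on $2B_n(0)$, and multiply by a cut-off which equals one on $B_n(0)$. This gives $H=\sum_\iota\lambda_\iota(H)H^\iota$, where $\iota$ ranges over pairs of a scale and a frequency. Neither the linear forms $\lambda_\iota$ nor the smooth kernels $H^\iota$ depend on $H$. If $\fo'$ is large in terms of $\fo_0$, then
\[
\sum_\iota\|\lambda_\iota\|\,\|H^\iota\|_{\beta,\fo_0}\lesssim\sum_{n\ge0}\sum_{k\in\Z^d}2^{-n(\beta'-\beta)}(1+\|k\|)^{-d-1}<\infty .
\]
We apply this to $A_{e,w}(a;z)$ with $\beta=|e|+w$, and put $b^\iota_{e,w}(z)=\lambda_\iota(A_{e,w}(a;z))$. Since $A_{e,w}$ has weight at most $w$, we have $\|b^\iota_{e,w}\|_{r_*;m}\lesssim\|\lambda_\iota\|2^{mw}$ on $\cU^N_m$. Moreover,
\[
\bW_m(T;a)=\sum_{(w_e,\iota_e)_e}\ \prod_{e\in E_+(T)}b^{\iota_e}_{e,w_e}(z_{e_-})\ \cW_m^{(H^{\iota_e})_e}(T).
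\]
For $m=\infty$, this identity follows from \eqref{eq:ell}, multilinearity and the Leibniz rule. For finite $m$, it then follows from \eqref{eq:W}.

The field $a$ now enters only through the test functions. By Lemma~\ref{lem:cc}, each term is
\[
O_m\Big(2^{m|w|}\,2^{-m(|T|+|w|)}\prod_e\|\lambda_{\iota_e}\|\,\|H^{\iota_e}\|_{|e|+w_e,\fo_0}\Big),
\]
which is summable.
\end{proof}

\subsection{H\"older Coefficients}

Let $a\in\cU_m^\theta(M)$ and $j\ge m$, and put $\mu_j=2^{-(j-m)}$. Let $a_j$ be a smooth Fourier truncation of $a$ to frequencies $O(2^{j+j_0})$. We choose $j_0=j_0(M)$ so that $\|a-a_j\|_\infty\le1/(2M)$. Then all convex combinations of $a$ and the $a_j$ stay at distance at least $1/(2M)$ from $U^c$, and
\begin{equation}\label{eq:aj}
\|a-a_j\|_{\theta;j}+\|a_{j+1}-a_j\|_{N;j}\lesssim\mu_j^\theta,\qquad\|\partial^ka_j\|_\infty\lesssim2^{j|k|}\mu_j^{|k|\wedge\theta}.
\end{equation}

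\begin{prop}\label{prop:U}
Let $\theta>\thu$ and $\cU=\cU^\theta_m$. For $j\ge m$,
\[
\cD_j(T):=\cW_j(T;a)-\bW_j(T;a_j)=O_j(\mu_j^\theta\,2^{-j|T|}).
\]
In particular, $\cW_j(T;a)=O_j(2^{-j|T|})$.
\end{prop}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:slow}. If $T$ has no kernel edge, then $\cD_j(T)=0$. Otherwise $|T|+\theta>0$, and we argue by induction on the number of edges. We have
\[
\cD_j-\cD_{j+1}=\big[\Phi_j(a)-\bar\Phi_j(a_{j+1})\big]+\big[\bW_j(a_{j+1})-\bW_j(a_j)\big].
\]
The second bracket is $O_j(\mu_j^\theta2^{-j|T|})$, by Lemma~\ref{lem:slow}, Cauchy's estimate on $\cU^N_j$, and \eqref{eq:aj}.

For the first bracket, compare $K_{e,j}(a)$ with $K_{e,j}(a_{j+1})$ by (K1) and Cauchy's estimate. Then apply (K2) to $a_{j+1}$ with $\lambda=\mu_j^{\theta/J}$, which is allowed by \eqref{eq:aj}. This gives
\[
\|K_{e,j}(a)-\bar K_{e,j}(a_{j+1})\|_{r_e^-,r_e^+;j}\lesssim\mu_j^\theta2^{-j|e|}.
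\]
Subtract the two instances of \eqref{eq:flow}, replacing one factor at a time. Each resulting term contains either this difference of kernels or $\cD_{j+1}(S)$ for a proper subtree $S$. By Lemma~\ref{lem:flow}, the first bracket is also $O_j(\mu_j^\theta2^{-j|T|})$.

The counterterm involves only derivatives of $a$ of order less than $\theta$, so $\ell(a_j)\to\ell(a)$ uniformly. The kernels $\bar K_{e,n}(a_j)$ with $n\ge j$ satisfy \eqref{eq:kbound} uniformly in $j$. Hence \eqref{eq:apriori} gives $\cD_j(h)\to0$ for fixed $\eps$, $a$ and $h$. It follows that $\cD_j=\sum_{i\ge j}(\cD_i-\cD_{i+1})$, and this series has the required bound because $|T|+\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Take $m=0$ in Proposition~\ref{prop:U}. Since $q_e+\eta>|\tau_e|$, Lemma~\ref{lem:compare} gives
\[
\Big\|\sup_{a\in\cU_0^\theta(M)}|\Pi^\eps_x\tau(\phi_x^j)|\Big\|_p\lesssim2^{-j|\tau|}.
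\]
The random variable $\Pi^\eps_x\tau(\phi^j_x)$ is holomorphic in $a$, so its Lipschitz constant in $a$ obeys the same bound. In Lemma~\ref{lem:kolm}, bound the maximum over scales and lattice points by an $\ell^p$ sum. Polynomials need no estimate, and for the other trees we obtain $\sum_j2^{j|\fs|-j\kappa p}$, which is finite for large $p$. This proves \eqref{eq:Ulip} for $\eps>0$.

Now take two parameters $\eps,\eps'$, possibly with different mollifiers. Every estimate above bounds a quantity by an absolutely convergent series. Its terms are multilinear in quantities bounded earlier, with coefficients that do not depend on the mollification. The difference between $\eps$ and $\eps'$ is therefore bounded by the same series with one factor replaced by a difference.

The initial quantities are those of Assumption~\ref{ass:cc}, whose differences tend to zero in $L^p$. By H\"older's inequality and dominated convergence, this property passes through each step, including the $\ell^p$ sum. Thus $\|\sup_aX'\|_p\to0$ as $\eps,\eps'\to0$. Completeness of the space of models gives $Z^0$, the convergence \eqref{eq:Uconv}, and independence of $\varrho$. Fatou's lemma gives \eqref{eq:Ulip} at $\eps=0$.
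\end{proof}

\section{Proof of Theorem~\ref{thm:D} -- Deterministic Coefficients}\label{sec:D}

We assume the hypotheses of Theorem~\ref{thm:D}. Since $q_e,\bar q_e\ge0$, the kernels of a field $a\in\cU_n^\theta$ satisfy \eqref{eq:kbound} in setting (D) for every $r<\theta$.

\begin{prop}\label{prop:D}
Let $T$ be a subtree and let $\theta\in(\thd,J)\setminus\N$. In setting (D) with $r=\theta$, we have $\cW_m(T;a)=O_m(2^{-m|T|})$, uniformly over smooth $a\in\cU^\theta_m$.
\end{prop}

We argue by induction on the number of edges, simultaneously for all $\theta$. The case of no edges is trivial. Apply the induction hypothesis with a slightly smaller exponent. Then \eqref{eq:flow} and Lemma~\ref{lem:flow} give
\begin{equation}\label{eq:PhiD}
\Phi_j(T;a)=O_j(2^{-j|T|})\quad\text{with $r=\theta$, for smooth }a\in\cU^\theta_j,
\end{equation}
for every such $\theta$. Fix $h$ normalised at $(m,x)$. We show in the next two lemmas that the fluctuation and the mean of $\cW_m(T)(h)$ are both $O(2^{-m(|T|+|\fs|)})$. This completes the induction.

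\subsection{The Fluctuation}

\begin{lemma}
We have $\|\cW_m(T)(h)-\E\cW_m(T)(h)\|_p\lesssim2^{-m(|T|+|\fs|)}$.
\end{lemma}

\begin{proof}
The spectral gap inequality implies $\|F-\E F\|_p\lesssim\big\|\,\|dF\|_{\mathcal H^*}\big\|_p$. By approximation this applies to continuous polynomials in $\xi^\eps$; see \cite{LOTT24,HS24}.

Let $f$ be a noise edge of $T$, and put $v=f_-$ and $s=|f|+|\fs|/2$. For a subtree $S$ of $T\setminus f$ containing $v$, define a distribution on $\R^d$ by
\[
V_m(S;h)(\zeta)=\cW_m(S)\big(\zeta(z_v)\,h\big).
\]
The counterterm is deterministic. Hence the derivative of $\cW_m(T)(h)$ in the direction $\zeta\in\mathcal H$ is $\sum_fV_m(T\setminus f;h)(\zeta_f^\eps)$. The map $\zeta\mapsto\zeta^\eps_f$ is bounded from $\mathcal H$ to $H^{s'}$ for some $s'>s$, uniformly in $\eps$. So it suffices to bound $V_m(T\setminus f;h)$ in $H^{-s'}$.

Take $\omega\in C_c^\infty$ with integral one and sufficiently many vanishing moments. Set $\psi_0=\omega$ and $\psi_i=\omega_0^i-\omega_0^{i-1}$. Then
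\[
\|V\|_{H^{-s'}}\lesssim\sum_i2^{-is'}\|\psi_i*V\|_{L^2}.
\]
We claim that, for all $S$ as above, all admissible $\theta$, and $i\ge m$,
\begin{equation}\label{eq:V}
\big\|\,\|\psi_i*V_m(S;h)\|_{L^2}\big\|_p\lesssim2^{-m(|S|+|\fs|/2)}\,2^{(i-m)s}.
\end{equation}
If $S=\{v\}$, then $V_m=h$ and the left side is $O(2^{-m|\fs|/2}2^{-(i-m)\theta})$. This suffices, because $\theta>-s$ by \eqref{eq:thd}.

Otherwise $|S|+s>0$, by Assumption~\ref{ass:sg} applied to $S\cup f$. We argue by induction on $S$, using $\cW_m=\cW_i+\sum_{m\le j<i}\Phi_j$. The contribution of $\cW_i$ is the function
\[
y\mapsto\cW_i(S)\big(\psi_i(y-z_v)h\big).
\]
It is supported in $cB_m(x)$, and by the outer induction its values have size $2^{-i|S|}$ in $L^p$. By Minkowski's inequality, it contributes $2^{-m|\fs|/2}2^{-i|S|}$.

For $\Phi_j$, split $h$ into $O(2^{(j-m)|\fs|})$ pieces normalised at scale $j$. Expand each piece as in Lemma~\ref{lem:flow}, and use \eqref{eq:V} at scale $j+1$ for the component containing $v$. Each piece contributes $2^{-j(|S|+|\fs|/2)}2^{(i-j)s}$. The resulting functions of $y$ have supports with bounded overlap, so their $L^2$ norms add in squares. Hence $\Phi_j$ contributes $2^{-m|\fs|/2}2^{-j|S|}2^{(i-j)s}$. Summing over $m\le j\le i$ proves \eqref{eq:V}, since $|S|+s>0$.

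Now take $S=T\setminus f$. Since $s'>s$, the terms $i\ge m$ contribute
\[
O\big(2^{-m(|S|+|\fs|/2+s)}\big)=O\big(2^{-m(|T|+|\fs|)}\big)
\]
to the $H^{-s'}$ norm. For $i<m$, the values of $\psi_i*V_m$ have size $2^{i|\fs|}2^{-m(|S|+|\fs|)}$, and they vanish outside $cB_i(x)$. These terms contribute at most $2^{-m(|S|+|\fs|)}\sum_{i<m}2^{-i|f|}$, which has the same order because $|f|<0$.
\end{proof}

\subsection{The Expectation}

\begin{lemma}
We have $|\E\cW_m(T)(h)|\lesssim2^{-m(|T|+|\fs|)}$.
\end{lemma}

\begin{proof}
If $T$ has no kernel edge, the expectation vanishes by the BPHZ condition. If $\xi$ is symmetric, the counterterms vanish on trees with an odd number of noises. For such $T$ the amplitude is then odd in $\xi$, and its expectation vanishes. In all remaining cases,
\[
|T|+2\theta>0 .
\]

We treat the test functions as additional coefficients. Put $\mathbf a=(a,(h_v)_v)$, and let $\mathbf a_i$ be its truncations as in \eqref{eq:aj}. Let $\phi$ be a cut-off at scale $2^{-m}$ which equals one on $B_m(x)$. Write
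\[
\cW_j(\mathbf a)(\phi)=\cW_j(T;a)\Big(\phi(z_\rho)\bigotimes_vh_v\Big),
\]
and define $\Phi_j(\mathbf a)(\phi)$ in the same way. For $m\le j\le i$, set $F_{ij}=\E\Phi_j$ if $j<i$, and $F_{ii}=\E\cW_i$. Since $\mathbf a$ is smooth, $\E\cW_m(\mathbf a_i)(\phi)$ converges to $\E\cW_m(T;a)(h)$ for fixed $\eps$. Therefore
\begin{equation}\label{eq:meyer}
\E\cW_m(T;a)(h)=F_{mm}(\mathbf a_m)(\phi)+\sum_{m\le j\le i}\big(F_{ij}(\mathbf a_{i+1})-F_{ij}(\mathbf a_i)\big)(\phi).
\end{equation}

Choose a non-integer $\theta'\in(\thd,\theta)$. Let $\vartheta=\theta'$ if $j<i$, and let $\vartheta=N$ be large if $j=i$. We use \eqref{eq:PhiD} in the first case and Proposition~\ref{prop:U} in the second. In both cases $F=F_{ij}$ is holomorphic and
\begin{equation}\label{eq:F}
|F(\mathbf b)(\tilde\phi)|\lesssim2^{-m|\fs|}2^{-j|T|}\|\tilde\phi\|_{\vartheta;j}.
\end{equation}
This holds for $\tilde\phi$ supported in $cB_m(x)$, and for smooth $\mathbf b$ which is bounded in $\|\cdot\|_{\vartheta;j}$ and has its first component in $\cU^\vartheta_j$. In particular, the first term of \eqref{eq:meyer} has the required size.

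Put $\mathbf c=\mathbf a_{i+1}-\mathbf a_i$. The $(i,j)$ term of \eqref{eq:meyer} is the average of $DF(\mathbf b)[\mathbf c](\phi)$ over $\mathbf b=\mathbf a_i+t\mathbf c$, $t\in[0,1]$. Fix an even integer $\nu>\theta$. The Fourier support of $\mathbf c$ is an annulus of radius $\sim2^i$, so
\[
\mathbf c=\sum_{l=1}^d2^{-i\nu\fs_l}\partial_l^\nu\tilde{\mathbf c},
\]
where $\tilde{\mathbf c}$ has the same Fourier support and $\|\tilde{\mathbf c}\|_\infty\lesssim\mu_i^\theta$.

Write $\mathbf b^y=\mathbf b(\cdot+y)$. The noise is stationary, and $K$ and $\ell$ commute with translations. Hence
\[
DF(\mathbf b)[\tilde{\mathbf c}^{\,y}](\phi)=DF(\mathbf b^{-y})[\tilde{\mathbf c}](\phi^{-y}).
\]
We differentiate this identity $\nu$ times in $y_l$ at $y=0$. It follows that $DF(\mathbf b)[\mathbf c](\phi)$ is a finite linear combination of terms
\[
D^{1+u}F(\mathbf b)\big[\tilde{\mathbf c},\,2^{-i|k_1|}\partial^{k_1}\mathbf b,\dots,2^{-i|k_u|}\partial^{k_u}\mathbf b\big]\big(2^{-i|k_0|}\partial^{k_0}\phi\big),\qquad\sum_{\iota=0}^u|k_\iota|\ge\nu .
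\]

We estimate the arguments. First,
\[
\|\tilde{\mathbf c}\|_{\vartheta;j}\lesssim\mu_j^\theta\,2^{-(i-j)(\theta-\theta')},\qquad2^{-i|k|}\|\partial^k\phi\|_{\vartheta;j}\lesssim\mu_j^{|k|}.
\]
Second, for $k\ne0$, summing over the dyadic blocks of $\mathbf b$ gives
\[
2^{-i|k|}\|\partial^k\mathbf b\|_{\vartheta;j}\lesssim\sum_{n=m}^{i}2^{-(i-n)|k|}\,\mu_n^\theta\,2^{(n-j)_+\vartheta}\lesssim\mu_j^{|k|\wedge\theta}.
\]
Since $\sum_\iota|k_\iota|>\theta$, we have $\sum_\iota(|k_\iota|\wedge\theta)\ge\theta$. By \eqref{eq:F} and Cauchy's estimate, the $(i,j)$ term of \eqref{eq:meyer} is therefore at most a constant times
\[
2^{-m|\fs|}2^{-j|T|}\mu_j^{2\theta}\,2^{-(i-j)(\theta-\theta')}=2^{-m(|T|+|\fs|)}\,\mu_j^{|T|+2\theta}\,2^{-(i-j)(\theta-\theta')}.
\]
This is summable over $m\le j\le i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix a non-integer $r\in(\thd,\theta)$. Apply Proposition~\ref{prop:D} with the exponent $r$, and Lemma~\ref{lem:compare} with $\tilde r_e=q_e+r>|\tau_e|$. We obtain
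\[
\|\Pi^\eps_x\tau(\phi^m_x)\|_p\lesssim2^{-m|\tau|}
\]
for smooth $a\in\cU^\theta_0$. Cauchy's estimate for this $L^p$-valued holomorphic function gives the corresponding Lipschitz bound. Lemma~\ref{lem:kolm} and an $\ell^p$ sum then give \eqref{eq:D} for $\eps>0$. For smooth $a$ the models converge by Theorem~\ref{thm:U}, so \eqref{eq:D} also holds at $\eps=0$.

For general $a\in\cU^\theta_0$, the truncations $a_j$ converge to $a$ in $C^r$. By \eqref{eq:D} with $r$ in place of $\theta$, the models $Z^\eps(a_j)$ converge in $L^p$, uniformly in $\eps\in[0,1]$. This defines the extension and allows us to exchange the limits in $j$ and $\eps$. The last claim follows from the continuity of \eqref{eq:model} in the kernels and the counterterm at fixed $\eps$.
\end{proof}

\section{Decompositions of Green's Kernels for Parabolic Systems}\label{sec:green}

We prove Proposition~\ref{prop:pde}. After rescaling, $K_n(a)$ becomes $2^{n(|\fs|-\beta)}K_0(a^{(n)})$, where
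\begin{equation}\label{eq:scale}
a^{(n)}_{kl}(z)=2^{-n(\beta-|k|-|l|)}a_{kl}(2^{-n}\cdot z).
\end{equation}
It therefore suffices to work at unit scale, away from the diagonal. Let $\Bes^\gamma_p$ denote the anisotropic Besov space with both integrability indices equal to $p\in[1,\infty]$. We use three standard facts:
\begin{itemize}
\item symbols of order $-\beta$ map $\Bes_p^{\gamma-\beta}$ to $\Bes_p^\gamma$;
\item multiplication by a $C^\theta$ function is bounded on $\Bes^\gamma_p$ for $|\gamma|<\theta$;
\item the norm of $\Bes^\gamma_p$ is equivalent to the $\ell^p$ sum of its localisations to boxes of size $R$, uniformly in $R\ge1$.
\end{itemize}

\paragraph{Step 1: inversion.}
Let $a\in\cU_0^\theta(M)$ and $|\gamma-q|<\theta$. We claim that $L+\mu:\Bes^\gamma_p\to\Bes_p^{\gamma-\beta}$ is invertible for large $\mu$, uniformly in $a$.

After a dilation we may take $\mu=1$. The lower order coefficients are then small in $C^\theta$, and so are the oscillations of the leading coefficients on balls of any given radius $R$. Take a partition $\sum_x\varphi_x^2=1$ at scale $R$. Let $L_x$ be the principal part of $L$ frozen at $x$, and set $Q=\sum_x\varphi_x(L_x+1)^{-1}\varphi_x$. Then
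\[
(L+1)Q-1=\sum_x\big([L,\varphi_x]+\varphi_x(L-L_x)\big)(L_x+1)^{-1}\varphi_x .
\]
This has small norm if first $R$ and then the dilation are large. The same holds for $Q(L+1)-1$, and a Neumann series proves the claim.

The inverse $G=(L+\mu)^{-1}$ is holomorphic in $a$. Every operator in the series is causal, so the kernel of $G$ is $e^{-\mu(t-\bar t)}\cG_a(z,\bar z)$.

\paragraph{Step 2: proof of (K1).}
Let $\varphi_0,\bar\varphi\in C_c^\infty$ have disjoint supports. By a finite covering, it suffices to bound the kernel of $\varphi_0G\bar\varphi$ in the projective norm.

Choose cut-offs $\varphi_1,\dots,\varphi_I$ supported away from $\operatorname{supp}\bar\varphi$, with $\varphi_{i+1}=1$ near $\operatorname{supp}\varphi_i$. For $u=G\bar\varphi f$ we have $(L+\mu)(\varphi_iu)=[L,\varphi_i]\varphi_{i+1}u$. Hence
\[
\varphi_0G\bar\varphi=R_0\cdots R_{I-1}\,\varphi_IG\bar\varphi,\qquad R_i=\varphi_{i+1}G[L,\varphi_i].
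\]
The commutator has the form of the sum in \eqref{eq:L}, with $|k|+|l|<\beta$. So $R_i$ maps $\Bes^\gamma_p$ to $\Bes_p^{\gamma'}$ whenever $\gamma,\gamma'\in(q-\theta,q+\theta)$ and $\gamma'\le\gamma+1$.

The rightmost factor maps $\Bes_1^{-\bar q-\eta}$ to $\Bes_1^{q-\eta}$. By Besov embedding, each $R_i$ gains a fixed amount of regularity or of integrability. Finitely many factors therefore lead from $\Bes_1^{q-\eta}$ to the Hilbert space $H^q$, and finitely many lead from $H^q$ to $C^{q+\eta}$.

On $H^q$, each $R_i$ factors through the embedding of $H^{q+c}$ functions with a fixed compact support, for some $c>0$. The singular values of this embedding decay polynomially. A product of sufficiently many $R_i$ is thus of trace class on $H^q$, and we place such a product between the two groups of factors. The dual of $\Bes_1^{-\bar q-\eta}$ is $C^{\bar q+\eta}$, so the singular value decomposition writes the kernel as
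\[
\sum_i\phi_i\otimes\psi_i,\qquad\sum_i\|\phi_i\|_{C^{q+\eta}}\|\psi_i\|_{C^{\bar q+\eta}}\lesssim1 .
\]
All factors are holomorphic in $a$. This proves (K1) for all $0<\eta<\theta$.

\paragraph{Step 3: proof of (K2).}
We use the classical parametrix recursion, as in \cite{See67}. In this step we give $\partial^{k'}a_{kl}$ the weight $|k'|+\beta-|k|-|l|$, which is at least its weight in Section~\ref{sec:setting}. The symbol of $L$ is $\sum_iP_i(z,\zeta)$, where $P_i$ is homogeneous of degree $\beta-i$ in the space-time frequency $\zeta$ and has weight $i$. Set
\[
\sigma_0=P_0^{-1},\qquad\sigma_w=-P_0^{-1}\sum_{\substack{i+|k|+w'=w\\w'<w}}\frac1{k!}\,\partial_\zeta^kP_i\;(-\mathrm i\partial_z)^k\sigma_{w'} .
\]
Then $\sigma_w$ is homogeneous of degree $-\beta-w$ and has weight $w$.

Replace the time frequency $\zeta_0$ by $\zeta_0-\mathrm i\mu$. Then $\sigma_w$ becomes a smooth symbol of order $-\beta-w$. Its operator has kernel $e^{-\mu(t-\bar t)}\cG_w(z;z-\bar z)$, where $\cG_w(z;\cdot)$ is smooth away from the origin. A contour shift shows that $\cG_w$ does not depend on $\mu$, and hence that it is homogeneous of degree $\beta+w-|\fs|$. The functions $A_{w,n}=\chi_n\cG_w$ are therefore symbols in the sense of (K2), of every order $\fo$, and they are compatible with \eqref{eq:scale}.

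Let $Q$ now be the operator with symbol $\sum_{w<J}\sigma_w$. By construction $(L+\mu)Q=1+\mathcal E$, where the symbol of $\mathcal E$ is a finite sum of terms of negative order and of weight at least $J$. Under the hypothesis of (K2), any monomial of weight at least $J$ in the derivatives of $a^{(n)}$ is $O(\lambda^J)$. If $N$ is large, any prescribed finite number of symbol seminorms of $\mathcal E$ are thus $O(\lambda^J)$.

Choose a cut-off $\tilde\varphi$ which equals one near $\operatorname{supp}\bar\varphi$ and vanishes near $\operatorname{supp}\varphi_0$. Since $Q-G=G\mathcal E$,
\[
\varphi_0(Q-G)\bar\varphi=(\varphi_0G\tilde\varphi)\,\mathcal E\bar\varphi+\varphi_0G\,(1-\tilde\varphi)\mathcal E\bar\varphi .
\]
In the first term, Step~2 applies to $\varphi_0G\tilde\varphi$ with $\eta=J$, and $\mathcal E$ has norm $O(\lambda^J)$ on $\Bes_1^{-\bar q-J}$. In the second term, the kernel of $(1-\tilde\varphi)\mathcal E\bar\varphi$ is $O(\lambda^J)$, together with as many derivatives as we need. We expand it in a Fourier series in $\bar z$ and apply Step~1. Both terms are $O(\lambda^J)$ in the norm $\|\cdot\|_{q+J,\bar q+J;0}$, which proves (K2).\qed

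\section{Optimality of the Thresholds}\label{sec:sharp}

We prove Proposition~\ref{prop:sharp}. Recall that $K=\chi\,\cG_a$, that $|\fs|=D+2$, and that $\Pi_x\tau=(\partial^kK\xi^\eps)^2+\ell^\eps(\tau)$.

\begin{proof}[Proof of item 1]
We construct two fields which no local counterterm can distinguish on average. Let $g\ge0$ be a non-zero smooth function supported in $[0,1/100]$. For $h\in\{1/4,1/2\}$ and $\lambda^{-2}\in\N$, set
\[
f_h(t)=\sum_{n\in\Z}\big(g(t-n)+g(t-n-h)\big),\qquad a_h(t,x)=1+\lambda^\theta f_h(t/\lambda^2).
\]
These fields are smooth, and bounded in $C^\theta$ uniformly in $\lambda$. For them the two forms of $L$ coincide, and $\cG_a(z,\bar z)$ is the heat kernel at time $\int_{\bar t}^ta$.

Choose a test function $\phi$ of integral one, whose time dependence is a convolution with $\mathbf 1_{[0,1]}$. Testing a $1$-periodic function of time against $\phi$ gives its mean $\langle\cdot\rangle$. A time window of length $\lambda^2/5$ meets at most one bump. So any quantity which commutes with translations, and depends only on the restriction of $a$ to such a window, has the same mean for both values of $h$. This applies to the counterterm.

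The expectation $\E(\partial^kK\xi^\eps)^2(z)$ is the integral over $\bar z$ of the square of the mollified kernel. For small $\eps$, the region $t-\bar t<\lambda^2/10$ gives a quantity of the kind just described. As $\eps\to0$, the contribution of the remaining region converges to
\[
c\int_{\lambda^2/10}^1\Big(\int_{t-s}^ta_h\Big)^{-1-\delta/2}ds+O(1),
\]
where $c>0$ and the error, which is due to $\chi$, is uniform in $\lambda$.

Let $f_{h,s}(t)=s^{-1}\int_{t-s}^tf_h$. Rescale $s$ by $\lambda^2$ and expand to second order in $\lambda^\theta$. The terms of order zero and one have means independent of $h$. Hence
\[
\lim_{\eps\to0}\E\big(\Pi^\eps_0(a_{1/4})-\Pi^\eps_0(a_{1/2})\big)\tau(\phi)=c'\lambda^{2\theta-\delta}(I+o(1))+O(1)
\]
as $\lambda\to0$, where $c'>0$ and
\[
I=\int_0^\infty s^{-1-\delta/2}\big\langle f_{1/4,s}^2-f_{1/2,s}^2\big\rangle\,ds .
\]
The integrand vanishes for $s<1/10$. We use the identities
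\[
\langle f_{h,s}^2\rangle=s^{-2}\!\int(s-|u|)_+\langle f_h\,f_h(\cdot+u)\rangle\,du,\qquad\int_0^\infty s^{-3-\delta/2}(s-|u|)_+\,ds=c''|u|^{-1-\delta/2}.
\]
Only the cross terms between the two families of bumps survive in $I$. With $\omega(u)=\sum_{n\in\Z}|u+n|^{-1-\delta/2}$, we find
\[
I=2c''\iint g(t)g(t')\big(\omega(\tfrac14+t-t')-\omega(\tfrac12+t-t')\big)\,dt\,dt'.
\]
The function $\omega$ is strictly convex on $(0,1)$ and symmetric about $1/2$, so $I>0$. If $2\theta<\delta$, the difference of the expectations is unbounded as $\lambda\to0$. This contradicts \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of items 2 and 3]
Let $\sigma$ be $\tau$ or $\cI\Xi$. Let $\phi$ be supported in a small ball around the origin. In the second case we take $\int\phi=0$, which removes the recentring. Let $Y[b]$ be the derivative of $\Pi^\eps_0\sigma(\phi)-\E\Pi^\eps_0\sigma(\phi)$ at $a=1$ in the direction $b$. It does not depend on the counterterm. It is a centred quadratic form or a linear form in $\xi$.

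Take $\eps=\lambda=2^{-m}$ and $b_y(z)=\psi(2^m\cdot(z-y))$ with $\psi\in C_c^\infty$. Let $y$ range over $\sim\lambda^{-|\fs|}$ points near the origin, chosen so that the $b_y$ have disjoint supports. For every choice of signs, $\lambda^\theta\sum_y\pm b_y$ is bounded in $C^\theta$. Choosing the signs according to the noise, we see that \eqref{eq:Ulip} would imply
\begin{equation}\label{eq:signs}
\lambda^\theta\sum_y\E|Y[b_y]|\lesssim1 .
\end{equation}

By hypercontractivity, $\E|Y[b_y]|\gtrsim\|Y[b_y]\|_2$. Up to a constant, this is at least the absolute value of the form at any deterministic $g$ with $\|g\|_{L^2}\lesssim1$. We take
\[
g=(\partial_t-\Delta)\big[\lambda^{2-|\fs|/2}W_0(2^m\cdot(z-y))\big],\qquad0\ne W_0\in C_c^\infty .
\]
Then $\varrho^\eps*g=(\partial_t-\Delta)W$, where $W$ is the same rescaling of $W_1=\varrho*W_0\ne0$. All supports are close to the origin, so $\chi$ plays no role. On $\operatorname{supp}\phi$ we thus have $K(\varrho^\eps*g)=W$ at $a=1$. Writing $\mathcal P=(\partial_t-\Delta)^{-1}$, its derivative in the direction $b$ is $\mathcal P(b\Delta W)$ if $\bar q=0$, and $\mathcal P\,\nabla\cdot(b\nabla W)$ if $\bar q=1$.

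For item 2, take $\phi=1$ near the origin and $\psi=1$ on $\operatorname{supp}W_1$. With $u=\partial^kW$, the value of the form is
\[
2\int u\,\Delta\mathcal Pu=-c\int|\hat u(\zeta)|^2\,\frac{\|\zeta'\|^4}{\zeta_0^2+\|\zeta'\|^4}\,d\zeta=-c'\lambda^{|\fs|-\delta},\qquad c'>0,
\]
where $\zeta'$ is the spatial frequency. Then \eqref{eq:signs} gives $\lambda^{\theta-\delta}\lesssim1$, which is false for $\theta<\delta$.

For item 3, take $\phi=(-\partial_t-\Delta)\phi_0$ with $\phi_0\in C_c^\infty$. If $\bar q=0$, choose $\phi_0=1$ near the origin and $\psi=\Delta W_1$; the value of the form is $\int b_y\Delta W$. If $\bar q=1$, choose $\phi_0=x_1$ near the origin and $\psi=\partial_1W_1$; the value is $-\int b_y\partial_1W$. In both cases it is a non-zero multiple of $\lambda^{|\fs|/2+\bar q}$. Then \eqref{eq:signs} gives $\lambda^{\theta+\bar q-|\fs|/2}\lesssim1$, which is false for $\theta<|\fs|/2-\bar q$.
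\end{proof}

\begin{thebibliography}{BCCH21}

\bibitem[BB26]{BB26}
\textsc{I.~Bailleul} and \textsc{Y.~Bruned}. Locality for singular stochastic PDEs. \emph{Ann. Probab.} \textbf{54} (2026), 768--795.

\bibitem[BCCH21]{BCCH21}
\textsc{Y.~Bruned}, \textsc{A.~Chandra}, \textsc{I.~Chevyrev} and \textsc{M.~Hairer}. Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} \textbf{23} (2021), 869--947.

\bibitem[BH23]{BH23}
\textsc{I.~Bailleul} and \textsc{M.~Hoshino}. Random models on regularity-integrability structures. arXiv:2310.10202.

\bibitem[BHZ19]{BHZ19}
\textsc{Y.~Bruned}, \textsc{M.~Hairer} and \textsc{L.~Zambotti}. Algebraic renormalisation of regularity structures. \emph{Invent. Math.} \textbf{215} (2019), 1039--1156.

\bibitem[BM25]{BM25}
\textsc{Y.~Bruned} and \textsc{A.~Minguella}. Renormalisation in the flow approach for singular SPDEs. arXiv:2504.04885.

\bibitem[Bon81]{Bon81}
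\textsc{J.-M.~Bony}. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{14} (1981), 209--246.

\bibitem[Bru18]{Bru18}
\textsc{Y.~Bruned}. Recursive formulae in regularity structures. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{6} (2018), 525--564.

\bibitem[BSS25]{BSS25}
\textsc{L.~Broux}, \textsc{H.~Singh} and \textsc{R.~Steele}. Renormalised models for variable coefficient singular SPDEs. arXiv:2507.06851.

\bibitem[CF24]{CF24}
\textsc{A.~Chandra} and \textsc{L.~Ferdinand}. A flow approach to the generalized KPZ equation. arXiv:2402.03101.

\bibitem[CH16]{CH16}
\textsc{A.~Chandra} and \textsc{M.~Hairer}. An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.

\bibitem[CS26]{CS26}
\textsc{N.~Clozeau} and \textsc{H.~Singh}. Renormalisation of singular SPDEs with correlated coefficients. \emph{SIGMA} (2026), paper 021. arXiv:2507.23737.

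\bibitem[Duc25]{Duc25}
\textsc{P.~Duch}. Flow equation approach to singular stochastic PDEs. \emph{Probab. Math. Phys.} \textbf{6} (2025), 327--437.

\bibitem[FMM26]{FMM26}
\textsc{L.~Ferdinand}, \textsc{S.~Mackowiak} and \textsc{A.~Minguella}. Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime. arXiv:2610.05391.

\bibitem[GH19]{GH19}
\textsc{M.~Gerencs\'er} and \textsc{M.~Hairer}. A solution theory for quasilinear singular SPDEs. \emph{Comm. Pure Appl. Math.} \textbf{72} (2019), 1983--2005.

\bibitem[Hai14]{Hai14}
\textsc{M.~Hairer}. A theory of regularity structures. \emph{Invent. Math.} \textbf{198} (2014), 269--504.

\bibitem[HS24]{HS24}
\textsc{M.~Hairer} and \textsc{R.~Steele}. The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024), paper 9.

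\bibitem[Kup16]{Kup16}
\textsc{A.~Kupiainen}. Renormalization group and stochastic PDEs. \emph{Ann. Henri Poincar\'e} \textbf{17} (2016), 497--535.

\bibitem[LOTT24]{LOTT24}
\textsc{P.~Linares}, \textsc{F.~Otto}, \textsc{M.~Tempelmayr} and \textsc{P.~Tsatsoulis}. A diagram-free approach to the stochastic estimates in regularity structures. \emph{Invent. Math.} \textbf{237} (2024), 1469--1565.

\bibitem[Mey81]{Mey81}
\textsc{Y.~Meyer}. Remarques sur un th\'eor\`eme de J.-M.~Bony. \emph{Rend. Circ. Mat. Palermo (2)}, suppl.~1 (1981), 1--20.

\bibitem[See67]{See67}
\textsc{R.~T.~Seeley}. Complex powers of an elliptic operator. \emph{Proc. Sympos. Pure Math.} \textbf{10} (1967), 288--307.

\bibitem[Sin25]{Sin25}
\textsc{H.~Singh}. Canonical solutions to non-translation invariant singular SPDEs. \emph{Electron. J. Probab.} \textbf{30} (2025), 1--24.

\end{thebibliography}

\end{document}
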